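# The rate of convergence to the surface tension for random minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of $\mathbb Z^d$ i.i.d. capacities, bounded above and below. The minimal capacity of a surface spanning a flat square of side $n$, divided by $n^{d-1}$, converges to the flow constant. This constant is the zero-temperature surface tension of the disordered Ising ferromagnet. Finding a rate of convergence for $d\ge3$ has been an open problem. We prove the rate $n^{-1}(n\log n)^{1/d}$ in every direction. In the coordinate directions we prove the rate $n^{-1+o(1)}$ for every $d\ge3$, and we show that this exponent is optimal.

## 1. Introduction

Let $d\ge2$, and let $(t_e)$ be i.i.d. capacities on the edges of $\mathbb Z^d$, with values in $[a,b]\subset(0,\infty)$. Let $A$ be a closed $(d-1)$-dimensional square of side $n$ with unit normal $v$. Put $\mathcal C=\{z+sv:z\in A,\ |s|\le h\}$, and let $\Pi$ be the closed half-space below the hyperplane of $A$.

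Consider the sets $S\subset\mathcal C\cap\mathbb Z^d$ that agree with $\Pi$ at every site having a neighbour outside $\mathcal C$. Let $T(A,h)$ be the least total capacity of the edges in $\mathcal C$ joining such a set to its complement. This is the maximal flow from the lower to the upper half of $\partial\mathcal C$. It is also the cell problem in the homogenization of ferromagnetic spin energies. As $n,h\to\infty$,
$$n^{1-d}\,\mathbb E\,T(A,h)\to\nu(v).$$
The maximal flow $\phi_n$ between two opposite faces of $\{1,\dots,n\}^d$ satisfies $n^{1-d}\mathbb E\phi_n\to\nu(e_d)$. These limit theorems are due to Kesten [10], Zhang [15] and Rossignol–Théret [12].

### Previous results

Fluctuations around the mean were estimated in [3, 8, 12]. Our subject is the distance from the mean to the limit.

For $d=2$, cuts are dual to paths. Alexander [1] proved the rate $n^{-1/2}\log n$ for passage times. Tessera [14] and Damron–Kubota [7] improved it to $(n^{-1}\log n)^{1/2}$.

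For $d\ge3$, Bach and Ruf [3, Introduction] leave the estimate of this "deterministic error" open. They note that Alexander's theory does not adapt to interfaces outside dimension two. The quantitative theory of Armstrong–Smart [2] needs uniform convexity, which cut energies lack.

For $d\ge4$, $v=e_d$ and sufficiently concentrated capacities, Bassan, Gilboa and Peled [4] proved that the interface is localized and converges rapidly. Outside that perturbative regime, I know of no rate for $d\ge3$.

### New results

**Theorem 1.** *Let $d\ge2$. There is $C=C(d,a,b)$ such that, for every square $A$ of side $n$, with any normal $v$, and all $2\le h\le n$,*
$$\big|n^{1-d}\,\mathbb E\,T(A,h)-\nu(v)\big|\le C\,\frac{(h\log h)^{1/d}}{h}.$$

**Theorem 2.** *Let $d\ge3$, $v=e_d$ and $0<\delta<1$. There is $C=C(d,a,b,\delta)$ such that, for $2\le h\le n$,*
$$\big|n^{1-d}\,\mathbb E\,T(A,h)-\nu(e_d)\big|\le Ch^{-1+\delta},\qquad \big|n^{1-d}\,\mathbb E\phi_n-\nu(e_d)\big|\le Cn^{-1+\delta}.$$
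*The exponent $-1$ in the first bound is optimal. If $t_e$ is not constant, there is $c>0$ such that $n^{1-d}\mathbb ET(A,n)\ge\nu(e_d)+c/n$ for $A=[\frac12,n+\frac12]^{d-1}\times\{\frac12\}$ and all integers $n\ge2$.*

By Lemma 6 below, the upper bounds also hold without expectations, with probability at least $1-n^{-M}$, if $C$ may depend on $M$. We assume neither weak disorder nor any curvature or differentiability of $\nu$. We do not claim that Theorem 1 is optimal in tilted directions.

### The method

Braides, Cicalese and Ruf [5, Section 7 and Appendix A] compute the surface tension of a thick random film by comparing it with a deterministic, translation-invariant energy. That energy has plane-like ground states, by the min–max inequality applied to translates, as in Caffarelli–de la Llave [6]. A concentration inequality then bounds the discrepancy.

Our argument resembles this scheme, taking as the deterministic energy the *expected minimal energy, viewed as a function of the boundary profile*. It inherits both the min–max inequality and translation invariance. Hence any family of profiles can be replaced by its average at no cost. For surfaces, this takes the place of Alexander's rearrangement of the pieces of a path, and it gives Theorem 1.

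For Theorem 2 we iterate. An error bound at small scales gives a cheaper way to impose boundary conditions, and this improves the error bound at large scales.

## 2. Preliminaries

Put $D=d-1$ and write sites as $(x,y)\in\mathbb Z^D\times\mathbb Z$. From now on $|\cdot|$ is the maximum norm on vectors. Constants $C,c$ depend only on $d,a,b$ and on fixed exponents.

**Columns and configurations.** Let $[s]=\{y\in\mathbb Z:y\le s\}$. A *column* is a set $Y\subset\mathbb Z$ with $Y\triangle[0]$ finite. Its *height* is $u(Y)=|Y\setminus[0]|-|[0]\setminus Y|$. A *jump* of $Y$ is an integer $y$ such that exactly one of $y,y+1$ lies in $Y$. The number of jumps is $j(Y)$. The column is *$N$-bounded* if $[-N]\subset Y\subset[N]$.

A *configuration* over $\Lambda\subset\mathbb Z^D$ is a family of columns $S=(S_x)$, viewed as a subset of $\Lambda\times\mathbb Z$. Write $u_S(x)=u(S_x)$, and $\bar u_S(B)$ for the mean of $u_S$ on $B$. The subgraph of a real function $f$ is the configuration $[f]=([f(x)])_x$.

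Let $H(S;\Lambda)$ be the capacity of the edges inside $\Lambda\times\mathbb Z$ that are cut by $S$. It is superadditive in $\Lambda$, and changing one site changes it by at most $2db$. It satisfies the min–max (submodular) inequality
$$H(S\cap S';\Lambda)+H(S\cup S';\Lambda)\le H(S;\Lambda)+H(S';\Lambda).\tag{1}$$
Also
$$H(S;\Lambda)\ge a\Big(|\Lambda|+\sum_{x\sim x'\text{ in }\Lambda}|u_S(x)-u_S(x')|\Big),\tag{2}$$
and for subgraphs the reverse inequality holds with $b$ in place of $a$.

**Cubes.** A *cube* is a set $Q=z+\{0,\dots,n-1\}^D$, with *hull* $\bar Q=z+[0,n]^D$. It is *binary* if $n$ is a power of two. Dyadic subcubes are always taken relative to the corner $z$. The $i$-th *layer* of $Q$ consists of its points at distance $i$ from its complement. The first layer is $\partial Q$, and the first $w$ layers form the *collar of width $w$*.

We use the discrete Poincaré inequality $\sum|\varphi-\bar\varphi|\le Cr\sum|\nabla\varphi|$ in boxes with sides between $r$ and $2r$.

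Define
$$\tau(Q,f)=\min\{H(S;Q):S=[f]\text{ over }\partial Q\}.$$
The minimum is attained, by the following *trimming* argument. A horizontal level above $\max f$ that meets $S$ contains a cut edge. So some level within $H(S;Q)/a+1$ above $\max f$ is empty, and deleting everything above it does not increase $H$. The same applies from below.

Configurations with boundary data $[f]$ over disjoint cubes can be *glued*. Each pair of neighbours $x,x'$ in different cubes then costs at most $b|\lfloor f(x)\rfloor-\lfloor f(x')\rfloor|$.

**Lemma 3.** *Let $Q$ have side $n$, and let $f$ be affine with gradient $p$.*

1. *The limit $\sigma(p)=\lim_{n\to\infty}\mathbb E\tau(Q,f)/|Q|$ exists, and $\mathbb E\tau(Q,f)\ge\sigma(p)|Q|-C(1+|p|)n^{D-1}$. With $\nu_0=\sigma(0)$, we have $\mathbb E\tau(Q,0)\ge\nu_0|Q|$.*
2. *If $R$ is the collar of width $\ell\le n/4$, then for every $S$,*
$$\tau(Q,f)\le H(S;Q)+\frac b\ell\sum_{x\in R}|S_x\triangle[f(x)]|+C(1+|p|)\ell n^{D-1}.$$
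3. *If $|p|\le1$, every minimizer lies between $[f-Cn]$ and $[f+Cn]$.*

*Proof.* (1) Adding a constant to $f$ changes $\mathbb E\tau(Q,f)$ by at most $Cn^{D-1}$. Tile a much larger cube by translates of $Q$, glue minimizers, and use $[f]$ on the remainder. The limsup of the normalized means is then at most $\mathbb E\tau(Q,f)/|Q|+C(1+|p|)/n$. For $f=0$, gluing is free.

(2) Replace $S$ by $[f]$ on the first $i$ layers. The resulting energy is at most
$$H(S;Q)+H([f];R)+b\sum_{x\in\text{layer }i}|S_x\triangle[f(x)]|.$$
Average over $1\le i\le\ell$.

(3) Let $S$ be a minimizer, and put $U_i=S\setminus[f+i]$ for $i\ge0$. An edge leaving $U_i$ is either cut by $S$ or has an endpoint in $U_i\setminus U_{i+1}$. Compare $S$ with $S\setminus U_i$ and use the isoperimetric inequality. This gives
$$c|U_i|^{1-1/d}\le|\partial U_i|\le C(|U_i|-|U_{i+1}|),$$
where $\partial U_i$ is the edge boundary. So $|U_i|^{1/d}$ decreases by at least a fixed amount at each step until it vanishes. Since $|\partial U_0|\le Cn^D$, we have $|U_0|^{1/d}\le Cn$. The lower inclusion is symmetric. ∎

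The next lemma is the averaging principle. It is a form of the convexity of Lovász's extension [11].

**Lemma 4.** *Let $\Phi\ge0$ be a submodular function of a finite tuple of columns, invariant under simultaneous vertical shifts. Let $\mathbf m^1,\dots,\mathbf m^k$ be tuples, and let $\mu$ be the mean of their height vectors. Then, for some $s\in[0,1)$,*
$$\Phi([\mu+s])\le\frac1k\sum_i\Phi(\mathbf m^i).$$

*Proof.* Suppose that all the columns are $q_0$-bounded. Take the $k(2q+1)$ shifts $\mathbf m^i+l$ with $|l|\le q$, where $q$ is large. Repeatedly replace two incomparable members by their union and intersection. This does not increase the sum of $\Phi$, and it preserves the sum $\Sigma$ of the indicator functions. The process terminates, because the sum of squared cardinalities in a large finite window strictly increases. It ends with the nested sets $\{\Sigma\ge i\}$.

For $|y|\le q-q_0$, a $q_0$-bounded column satisfies
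$$\#\{l:|l|\le q,\ y\in Y+l\}=u(Y)-y+q+1.$$
For larger $|y|$, the count is within $2q_0$ of $0$ or of $2q+1$. Hence $\{\Sigma\ge i\}=[\mu+q+1-i/k]$ for all but $O(kq_0)$ values of $i$. Discard the exceptional terms, divide by $2q+1$ and let $q\to\infty$. We obtain $\sum_{i=0}^{k-1}\Phi([\mu+i/k])\le\sum_i\Phi(\mathbf m^i)$. ∎

Submodularity is preserved by minimizing over some of the variables and by taking expectations. So Lemma 4 applies to the expected minimal energy with prescribed boundary columns. Applied to two affine data, it shows that $\sigma$ is midpoint convex. Since $\sigma$ is locally bounded, it is convex.

**Lemma 5.** *Let $S$ be a configuration over a cube $B$ of side $\ell$. There is a column $Y$ with*
$$u(Y)=\lfloor\bar u_S(B)\rfloor,\qquad j(Y)\le C\ell^{-D}H(S;B),\qquad\sum_{x\in B}|S_x\triangle Y|\le C\ell H(S;B).$$
*If $S$ is $N$-bounded, then $Y$ is $C(N+\ell)$-bounded.*

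*Proof.* Cut $B\times\mathbb Z$ into $d$-dimensional cubes of side $\ell$. Let $B\times Y'$ be the union of those in which $S$ has the majority. Poincaré's inequality in each cube gives the third bound for $Y'$. Applied to two consecutive cubes, it shows that each jump of $Y'$ requires $c\ell^D$ cut edges. This gives the second bound.

The height of $Y'$ differs from the required one by at most $1+C\ell^{1-D}H(S;B)$. Correct it by adding sites just above the top of $Y'$, or by deleting its highest sites. This does not increase the number of jumps. It preserves the third bound, since $H(S;B)\ge a\ell^D$. ∎

**Lemma 6.** *Let $Z=\inf_E\big(\sum_{e\in E}c_et_e+\pi(E)\big)$, where $E$ ranges over a fixed family of finite edge sets, $0\le c_e\le\lambda$ and $\pi\ge0$. For $q\ge1$,*
$$\mathbb P\big(|\sqrt Z-\sqrt{\mathbb EZ}|>C\sqrt{\lambda q}\big)\le e^{-q}.$$

*Proof.* By monotone approximation we may assume that the family is finite. Talagrand's convex distance inequality [13] states the following for events $\mathcal A,\mathcal B$ in a product space. Suppose that each $t\in\mathcal B$ admits a nonnegative Euclidean unit vector $\xi$ with $\sum\xi_e1_{t_e\ne t'_e}\ge\rho$ for all $t'\in\mathcal A$. Then $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le e^{-\rho^2/4}$.

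If $E$ is optimal for $t$, then $Z(t')\le Z(t)+b\sum_Ec_e1_{t_e\ne t_e'}$ and $\sum_Ec_e^2\le\lambda Z(t)/a$. So, for $0<s<s'$,
$$\mathbb P(Z\le s)\,\mathbb P(Z\ge s')\le\exp\Big(-\frac{a(s'-s)^2}{4b^2\lambda s}\Big)\le\exp\Big(-\frac{a(\sqrt{s'}-\sqrt s)^2}{b^2\lambda}\Big).$$
Thus $\sqrt Z$ has Gaussian tails on the scale $\sqrt\lambda$ about its median. In particular, the median is within $C\sqrt\lambda$ of $\sqrt{\mathbb EZ}$. ∎

## 3. Soft boundary conditions

Let $Q$ be tiled by cubes of side $\ell$, called *blocks*. Let $R$ be a collar whose width is a multiple of $\ell$. A *profile* $\mathbf m$ assigns a column $\mathbf m_B$ to each block $B\subset R$. Its total number of jumps is $j(\mathbf m)$.

Given $\lambda\ge1$ and finitely many weights $\zeta_0,\zeta_1,\ldots\ge0$, set
$$\Psi(Y,Y')=\sum_i\zeta_i\big(|Y\setminus(Y'+i)|+|Y'\setminus(Y+i)|\big),\qquad\mathrm{Pen}(S,\mathbf m)=\sum_{B\subset R}\sum_{x\in B}\Psi(S_x,\mathbf m_B),$$
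$$Z(\mathbf m)=\inf_S\big\{H(S;Q)+\lambda H(S;R)+\lambda\,\mathrm{Pen}(S,\mathbf m)\big\}.$$
For an integer vector $m=(m_B)$, let $F(m)=\mathbb EZ([m])$. This function is deterministic, and it is the same for all translates of $Q$. Write $m(S,Q)=(\lfloor\bar u_S(B)\rfloor)_{B\subset R}$.

The expression in braces is jointly submodular in $(S,\mathbf m)$. Hence Lemma 4 applies to $\mathbb EZ$.

**Lemma 7.**

1. *We have $F(0)\le F(m)$. For each integer $k\ge1$ there is an integer vector $m'$ with $|m'-m/k|\le1$ and $F(m')\le F(m)$.*
2. *Suppose $Q$ has side at most $N$, and fix $M$. With probability at least $1-N^{-M}$, all $N$-bounded profiles and all $\theta\in(0,1]$ satisfy*
$$F(u(\mathbf m))\le(1+\theta)Z(\mathbf m)+C_M\lambda\theta^{-1}j(\mathbf m)\log N.$$

*Proof.* (1) The map $Y\mapsto\{y:1-y\notin Y\}$ preserves $\Psi$ and the law of $H$. Hence $F(-m)=F(m)$. Apply Lemma 4 first to $m$ and $-m$, and then to $m$ and $k-1$ copies of $0$.

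(2) Lemma 4 with $k=1$ gives $F(u(\mathbf m))\le\mathbb EZ(\mathbf m)$. A profile is determined by its jumps, so at most $N^{Cj}$ of the $N$-bounded profiles have $j$ jumps. Apply Lemma 6 with $q=C_Mj\log N$, take a union bound, and square. ∎

**Lemma 8 (averaging over translates).** *Let $Q$ have side $n$, let $\Lambda$ be a cube of side $n^2$, and let $|p|\le1$. Let $S$ be a minimizer for $\tau(\Lambda,p\cdot x)$ in some fixed environment, extended by $[p\cdot x]$. Let $\langle\cdot\rangle$ denote the average over all $z$ such that $Q+z$ meets $\Lambda$. Then*
$$\langle H(S;U+z)\rangle\le|U|\Big(\frac{\tau(\Lambda,p\cdot x)}{|\Lambda|}+\frac Cn\Big)\qquad\text{for all }U\subset Q.$$
*Moreover, there is an integer vector $m$ with*
$$F(m)\le\langle F(m(S,Q+z))\rangle,\qquad|m_B-p\cdot x|\le C(1+\ell|p|)\quad\text{for }x\in\bar B.$$

*Proof.* There are at least $|\Lambda|$ values of $z$, and each edge is counted for at most $|U|$ of them. Enlarging $\Lambda$ by $n$ adds at most $C|\Lambda|/n$ to the energy. This proves the first claim.

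The function $u_S-\lfloor p\cdot x\rfloor$ is supported in $\Lambda$. So the sum over $z$ of its values at $x+z$ does not depend on $x\in Q$. Hence $\langle u_S(x+z)\rangle=p\cdot x+\text{const}+O(1)$ on $Q$. Apply Lemma 4 to the profiles $[m(S,Q+z)]$, and shift vertically by an integer. ∎

Define the *excess* $X(S;\Lambda)=H(S;\Lambda)-\nu_0|\Lambda|$. We write $X(\Lambda)$ when $S$ is understood.

**Lemma 9 (peeling).** *Given $S$, a cube $Q_0$ and a width $w$, one can remove successive collars of width $w$ from $Q_0$ to reach a cube $Q$ with $X(Q)\le X(Q_0)$ such that either $Q$ has side less than $4w$, or its collar $R$ of width $w$ has $X(R)\le0$.*

*Proof.* Remove collars until one of the alternatives holds. Each removed collar has positive excess, and $X$ is superadditive. ∎

## 4. Arbitrary directions

In this section $R$ has width $\ell$, $\lambda=1$ and $\Psi(Y,Y')=(b/\ell)|Y\triangle Y'|$. Let $Q$ have side $n\ge4\ell$. For $|p|\le1$, Lemma 3(2) gives
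$$\mathbb E\tau(Q,p\cdot x)\le F(m)+C\ell n^{D-1}\quad\text{if }|m_B-p\cdot x|\le C\ell\text{ on every block }B\subset R.\tag{3}$$

Next, test $Z(\mathbf m)$ with $S$, where $\mathbf m$ is the profile obtained from $S$ by Lemma 5. By Lemma 7(2) and a union bound, the following holds with probability at least $1-1/N$. For all cubes $Q\subset[-N,N]^D$, all allowed $\ell$ and $\theta$, and all $N$-bounded $S$,
$$F(m(S,Q))\le(1+\theta)H(S;Q)+C\Big(1+\frac{\log N}{\theta\ell^D}\Big)H(S;R).\tag{4}$$

**Proposition 10.** *If $Q$ is binary of side $n\ge2$ and $f$ is affine with gradient $|p|\le1$, then*
$$\mathbb E\tau(Q,f)\le\sigma(p)n^D+Cn^{D-1}(n\log n)^{1/d}.$$

*Proof.* We may assume that $n$ is large, that $f=p\cdot x$, and that $Q$ and $\Lambda$ have corner $0$. Put $\sigma_n=\mathbb E\tau(Q,f)/n^D$. Let $\ell$ be a power of two within a factor $2$ of $(n\log n)^{1/d}$. Take $N=n^3$ and $\theta=\ell/n$. The coefficient of $H(S;R)$ in (4) is then bounded.

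By Markov's inequality, $\tau(\Lambda,f)\le(1+1/n)\mathbb E\tau(\Lambda,f)$ with probability at least $1/(n+1)$. Fix an environment in which both this and (4) hold. The configuration of Lemma 8 is $N$-bounded over all the translates involved, by Lemma 3(3).

Average (4) over these translates and apply (3). Since $|R|\le C\ell n^{D-1}$, we get $\sigma_n\le\sigma_{n^2}+C\ell/n$. Now sum along the sequence $n,n^2,n^4,\dots$. ∎

**Lemma 11.** *Let $A$ lie in the graph of an affine function $f$ with gradient $|p|\le1$. Let $\chi(r)=C_0r^\gamma(\log2r)^{\gamma'}$, with $C_0\ge1$, $0<\gamma<1$ and $\gamma'\ge0$. Suppose that*
$$\mathbb E\tau(P,f)\le\sigma(p)|P|+r^{D-1}\chi(r)$$
*for every binary cube $P$, where $r$ is its side. Then, for $2\le h\le n$,*
$$\big|n^{-D}\mathbb ET(A,h)-|v_d|\sigma(p)\big|\le C\chi(h)/h.$$

*Proof.* The claim is trivial for bounded $h$. The projection $A'$ of $A$ onto $\mathbb R^D$ has volume $|v_d|n^D$. Choose a cube $Q$ of side at most $Cn$ containing the $2n$-neighbourhood of $A'$.

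Take the maximal dyadic subcubes $P\subset Q$ whose side $r$ is at most $c\min\{h,\operatorname{dist}(P,\partial A')\}$. They cover all but $Cn^{D-1}$ points of $Q$. There are at most $C(n/h)^D$ of the largest size, and at most $C(n/r)^{D-1}$ of each smaller size $r$. Hence
$$\sum_Pr^{D-1}\chi(r)\le Cn^D\chi(h)/h.$$

Take $c$ small. By Lemma 3(3), the sites where a minimizer over $P$ differs from $[f]$, and their neighbours, lie inside $\mathcal C$ if $P\subset A'$ and outside $\mathcal C$ otherwise. Gluing therefore gives
$$T(A,h)\le\sum_{P\subset A'}\big(\tau(P,f)+Cr^{D-1}\big)+Cn^{D-1},$$
$$\tau(Q,f)\le T(A,h)+\sum_{P\not\subset A'}\big(\tau(P,f)+Cr^{D-1}\big)+Cn^{D-1}.$$
Take expectations, and use Lemma 3(1) in the second line. ∎

**Proof of Theorem 1.** By lattice symmetry, assume $v_d=\max_i|v_i|$, so that $|p|\le1$. Proposition 10 and Lemma 11 give the estimate and identify $\nu(v)=v_d\sigma(p)$. In particular, $\nu(e_d)=\nu_0$. ∎

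We also need a crude lower bound for configurations with no boundary condition.

**Lemma 12.** *With probability at least $1-1/N$, we have $H(S;Q_0)\ge0.9\,\nu_0|Q_0|$ for every $N$-bounded $S$ and every binary cube $Q_0\subset[-N,N]^D$ of side $n\ge C\log N$.*

*Proof.* Assume that (4) holds and that $X(Q_0)<0$. Let $\theta$ be a small fixed power of $1/2$, and put $\ell=\theta n$. Peel with $w=\ell$ to obtain $Q$.

If $Q$ has side less than $4\ell$, then $X(Q)\ge-C\theta n^D$. Otherwise $H(S;R)\le\nu_0|R|\le C\theta n^D$. For $n\ge\theta^{-2}\log N$, Lemma 3(1), (3), Lemma 7(1) and (4) give
$$\nu_0|Q|\le F(0)+C\theta n^D\le F(m(S,Q))+C\theta n^D\le H(S;Q)+C\theta n^D.$$
In both cases $X(Q_0)\ge-C\theta n^D$. Choose $\theta$ small. ∎

## 5. The coordinate direction

From now on $D\ge2$. Put $G(s)=\sigma(se_1)-\nu_0$. This function is even and convex, with $G(0)=0$. By (2), convexity and lattice symmetry, it is $b$-Lipschitz and satisfies
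$$G(s)\ge a|s|-b,\qquad\sigma(p)-\nu_0\le G(D|p|).\tag{5}$$
We use the following consequences of convexity without further comment:
$$kG(s)\le G(ks)\quad(k\ge1),\qquad G(s_1+\dots+s_k)\le\sum_iG(ks_i).$$

For a function $g$ on a cube $Q$, let $\Delta_Q(g)$ be its mean on the right face normal to $e_1$ minus its mean on the left face. The next lemma uses reflections, as Kesten did in [10].

**Lemma 13.** *If $Q$ has side $n\ge2$, then*
$$\mathbb E\tau(Q,g)\ge|Q|\big(\nu_0+G(\Delta_Q(g)/n)\big)-2bn^{D-1}.$$

*Proof.* Reflect $Q$ and $g$ repeatedly in the directions $e_2,\dots,e_D$, so that the copies tile a film of thickness $n$. Adjacent copies have matching data, so their minimizers glue at no cost.

Let $k$ be a large multiple of $n$, and consider a window of the film of lateral side $k$. Let $\Phi$ be its expected minimal energy when only the columns on the two faces normal to $e_1$ are prescribed. Every lateral translate of the reflected data satisfies
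$$\Phi\le(k/n+1)^{D-1}\,\mathbb E\tau(Q,g).$$
The mean of these translates over a period is constant on each face. By Lemma 4, the same bound holds for two constant integer heights whose difference $\Delta'$ is within $2$ of $\Delta_Q(g)$.

Stack $k/n$ such windows in the direction $e_1$, raising each by $\Delta'$ relative to the previous one. Gluing is again free. We obtain a configuration $S$ over a cube of side $k$, with energy $H$ satisfying
$$\mathbb EH\le(k/n+1)^D\,\mathbb E\tau(Q,g).$$

Within a window, $S$ is constant along each line parallel to $e_1$ that contains no cut edge. So $S$ differs from the subgraph of an affine function of gradient $\Delta'e_1/n$ in at most $nH/a+(|\Delta'|+1)k^D$ sites. Apply Lemma 3(2) with width $\lfloor\sqrt k\rfloor$ and let $k\to\infty$. This gives $\sigma(\Delta'e_1/n)\le\mathbb E\tau(Q,g)/n^D$. The Lipschitz bound on $G$ finishes the proof. ∎

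### The induction

For a binary cube $Q$ of side at least $2$, let $\operatorname{osc}(Q)$ be the maximum of $|\bar u_S(Q')-\bar u_S(Q)|$ over its $2^D$ dyadic children $Q'$. For $0<\alpha\le1$, consider the following statement.

**Statement $\mathcal P(\alpha)$.** There is $\kappa$ such that, for all large $N$ and with $K=(\log N)^\kappa$, the following holds with probability at least $1-1/N$. For every binary cube $Q\subset[-N,N]^D$, of side $r$, every affine $f$ with $|f|\le N$ on $Q$, and every $N$-bounded $S$,
$$\tau(Q,f)\le|Q|\big(\nu_0+G(K|\nabla f|)\big)+Kr^{D-1+\alpha},\tag{P1}$$
$$X(Q)\ge-Kr^{D-1+\alpha},\tag{P2}$$
$$|Q|\,G\Big(\frac{\operatorname{osc}(Q)}{Kr}\Big)\le K\big(X(Q)+2Kr^{D-1+\alpha}\big)\qquad(r\ge2).\tag{P3}$$

These three bounds remain true if $K$ is increased. They hold deterministically when $K\ge Cr^{1-\alpha}$. For (P1), test with $[f]$ and use (5). Inequality (P2) follows from $H\ge0$. For (P3), Poincaré's inequality and (2) give
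$$|Q|\,G(\operatorname{osc}(Q)/r)\le CH(S;Q).\tag{6}$$
In particular, $\mathcal P(1)$ holds. Testing with $[f]$ also proves (P1), for any $\alpha$, when $|\nabla f|>1$.

**Proposition 14.** *$\mathcal P(\alpha)$ implies $\mathcal P(\alpha')$, where $\alpha'=\alpha/(2\alpha+D-1)$.*

### Proof of Proposition 14

Fix a large $N$. Write $U\lesssim V$ if $U\le(\log N)^CV$, where $C$ may depend on $\alpha$.

All positions, heights and energies to which we apply the hypothesis are *polynomially bounded*. This means that they are at most $N^{C}$ with $C=C(d)$. Choose $M$ much larger than these exponents. Let $\Omega$ be the event on which $\mathcal P(\alpha)$ and Lemma 12 hold with $N^M$ in place of $N$. Let $K\lesssim1$ be the corresponding constant, and let $r_0\lesssim1$ be a power of two above the threshold of Lemma 12. Fix a power of two $L$ with $K(\log N)^2\le L\lesssim1$.

We prove the new bounds for binary cubes of side $n\le2N+1$. Let $\ell$ be a power of two within a factor $2$ of $n^{1/(2\alpha+D-1)}$. Set
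$$W=L\ell,\qquad w=4L^2\ell,\qquad J=1+\log_2\ell,\qquad\mathcal E=n^{D-1}\ell^\alpha\asymp n^{D-1+\alpha'}.$$
The case $n\lesssim1$ is covered by the deterministic bounds above. So we may assume that $\ell\ge r_0$ and $n\ge8w$.

Call a cube $Q\subset[-N^3,N^3]^D$ *admissible* if its side is a multiple of $\ell$ between $4w$ and $n$. Its collar $R$ will have width $w$.

Put $X_r(\Lambda)=X(\Lambda)+2K|\Lambda|r^{\alpha-1}$. Suppose that $\Lambda$ is a union of blocks and $r\le\ell$ is a power of two. On $\Omega$, (P2) and superadditivity give
$$X_\ell(\Lambda)\ge K|\Lambda|\ell^{\alpha-1},\qquad\sum_{P\subset\Lambda\text{ dyadic of side }r}X_r(P)\le X_r(\Lambda)\le\frac{3\ell}rX_\ell(\Lambda).\tag{7}$$
Every term of the sum is nonnegative. Steps 1–3 take place on $\Omega$, for polynomially bounded $S$.

#### Step 1. Overhangs

Let $\operatorname{ov}(Y)=|Y\triangle[u(Y)]|$. For every integer $y$ we have $\operatorname{ov}(Y)\le2|Y\triangle[y]|$. Call a binary cube $P$ *good* if $H(S;P)\le1.5\,\nu_0|P|$, and *bad* otherwise. A bad cube satisfies $a|P|\le H(S;P)\le3X(P)$.

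We first show that a good cube of side $r\ge r_0$ satisfies
$$\sum_{x\in P}\operatorname{ov}(S_x)\le Cr^{D+1}.\tag{8}$$
Put $\varepsilon=a/(10b)$. Call a level $P\times\{y\}$ *nearly empty* if $S$ occupies at most a fraction $\varepsilon$ of it. Call it *nearly full* if $S$ occupies at least a fraction $1-\varepsilon$. By Poincaré's inequality in each level, the total number of sites that are in the minority in their level is at most $Cr^{D+1}$. So at most $Cr$ levels are of neither type.

Suppose that a nearly empty level $y_1$ lies below a nearly full level $y_2$. Apply Lemma 12 to $S\cap\{y\le y_1\}$ and to $S\cup\{y<y_2\}$. Adding the two bounds gives
$$1.8\,\nu_0r^D\le H(S;P)+2b\varepsilon r^D.$$
Since $\nu_0\ge a$, this contradicts goodness. So all nearly full levels lie below all nearly empty ones. If $y_0$ separates them, then $S$ differs from $[y_0]$ in at most $Cr^{D+1}$ sites. This proves (8).

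Now let $B$ be a good block. Subdivide it dyadically, stopping at cubes that are bad or have side $r_0$. By (8), the good terminal cubes contribute at most $Cr_0\ell^D$ to the total overhang. A bad terminal cube $P$ of side $r$ has a good parent, so it contributes at most $Cr^{D+1}\le CrX_r(P)$. Summing with (7) gives
$$\sum_{x\in B}\operatorname{ov}(S_x)\lesssim\ell X_\ell(B)\qquad\text{for good blocks }B.\tag{9}$$

#### Step 2. The penalty

On the nonnegative integers, let $\psi(s)=G(s/W)$ for $s\le W$, and continue $\psi$ linearly with slope $b/W$. Then $\psi$ is convex. By (5),
$$G(s/W)\le\psi(s)\le G(Cs/W).$$
Write $\psi(s)=\sum_{i=0}^W\zeta_i(s-i)_+$, where $\zeta_i\ge0$ and $\sum\zeta_i=b/W$. We use these weights in $\Psi$. This way of writing a convex penalty as a cut energy goes back to Ishikawa [9].

We have $\Psi(Y,Y')\ge\psi(|u(Y)-u(Y')|)$, with equality when both columns are half-lines. For an integer $m$ we also have
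$$|Y\triangle[m]|\le2W+(W/b)\Psi(Y,[m]).$$
Use the last inequality on bad blocks and (9) on good blocks. For every integer vector $m$, this gives
$$\sum_{x\in R}\operatorname{ov}(S_x)\lesssim\ell\big(X_\ell(R)+\mathrm{Pen}(S,[m])\big).\tag{10}$$

We claim that there is a profile $\mathbf m$ with
$$u(\mathbf m)=m(S,Q),\qquad j(\mathbf m)\le C\ell^{-D}H(S;R),\qquad\mathrm{Pen}(S,\mathbf m)\lesssim X_\ell(R).\tag{11}$$

On a bad block, take the column $Y$ of Lemma 5. Since $|Y\setminus(Y+i)|\le i\,j(Y)$,
$$\sum_{x\in B}\Psi(S_x,Y)\le\frac CW\sum_{x\in B}|S_x\triangle Y|+C\ell^Dj(Y)\le CH(S;B)\le CX_\ell(B).$$

On a good block, take $[m_B]$ with $m_B=\lfloor\bar u_S(B)\rfloor$. Let $P_r(x)$ be the dyadic cube of side $r$ containing $x$. Then $|u_S(x)-m_B|\le1+\sum_{r=2,4,\dots,\ell}\operatorname{osc}(P_r(x))$. Since $L\ge CJK$, it follows that
$$\Psi(S_x,[m_B])\le\frac CW\operatorname{ov}(S_x)+\frac C\ell+\sum_r\frac r\ell\,G\Big(\frac{\operatorname{osc}(P_r(x))}{Kr}\Big).$$
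By (9), (P3) and (7), the sum over $x\in B$ is $\lesssim X_\ell(B)$. This proves (11).

#### Step 3. Imposing the boundary condition

The *standard triangulation of mesh $\rho$* is cut out by the hyperplanes $x_i\in\rho\mathbb Z$ and $x_i-x_j\in\rho\mathbb Z$, with the origin at the corner of $Q$. For a function affine on one of its simplices, each partial derivative is a difference of two vertex values divided by $\rho$.

Let $Q$ be admissible. Let $f$ be continuous on $\bar Q$ and affine on each simplex of mesh $\ell$. Let $m$ be an integer vector, and suppose that $f$ and $m$ are polynomially bounded. Put
$$\omega_B=\sup_{\bar B}|f-m_B|,\qquad I(f,m)=\ell^D\sum_{B\subset R}G(L\omega_B/\ell).$$

**Claim.** *There is a deterministic $\lambda$, with $1\le\lambda\lesssim1$, such that*
$$\tau(Q,f)\le H(S;Q)+\lambda\,\Xi,\qquad\text{where }\ \Xi=X_\ell(R)+\mathrm{Pen}(S,[m])+I(f,m)+\mathcal E.\tag{12}$$

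We construct two barriers that equal $[f]$ over $\partial Q$ and enclose the height of $S$ over an inner layer. We then clamp $S$ between them.

*Choice of the layer.* For a dyadic cube $P\subset R$ of side $2\le r<\ell$, put $\gamma_P=\operatorname{osc}(P)$. For a block, put
$$\gamma_B=\operatorname{osc}(B)+|\bar u_S(B)-m_B|+\omega_B.$$
Then $|u_S(x)-f(x)|\le\sum_{P\ni x}\gamma_P$ for $x\in R$.

Choose a layer $\Gamma$ uniformly among those with index in $(3L^2\ell,w]$. A cube of side $r$ meets $\Gamma$ with probability at most $r/\ell$. By Jensen's inequality,
$$\ell^DG\big((\bar u_S(B)-m_B)/W\big)\le\sum_{x\in B}\Psi(S_x,[m_B]).$$
Together with (P3), (7) and (10), this shows that some choice of $\Gamma$ satisfies
$$\sum_{x\in\Gamma}\operatorname{ov}(S_x)+\sum_r\ \sum_{\substack{P\text{ of side }r\\P\cap\Gamma\ne\emptyset}}r^DG\Big(\frac{\gamma_P}{3Lr}\Big)\lesssim\Xi.\tag{13}$$
Let $V$ be the union of the layers from $\partial Q$ to $\Gamma$, inclusive.

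*The barrier function.* For $r=2,4,\dots,\ell$, let $\beta_r$ be continuous and affine on the simplices of mesh $\rho=L^2r$. Its value at a vertex $z$ is the largest $\gamma_P$ among the dyadic cubes $P\subset z+[-\rho,\rho]^D$ of side $r$ that meet $\Gamma$. If there is no such cube, the value is $0$.

Then $\beta_r\ge\gamma_P$ on each cube $P$ of side $r$ meeting $\Gamma$. Also, $\beta_r$ vanishes at distance more than $2\rho$ from $\Gamma$. So $\beta=\sum_r\beta_r$ satisfies
$$\beta=0\ \text{ on }\partial Q,\qquad f-\beta\le u_S\le f+\beta\ \text{ on }\Gamma.\tag{14}$$

Let $\xi(x)$ be the essential supremum of $|\nabla f|+\sum_r|\nabla\beta_r|$ on $x+[0,1]^D$. On a block we have $|\nabla f|\le2\omega_B/\ell$. On a grid cell of side $L^2r$, we have $|\nabla\beta_r|\le\max\gamma_P/(L^2r)$, where $P$ ranges over the cubes that determine its vertex values. Each $P$ is involved in at most $C$ cells. Since $L\ge3JK$, (13) gives
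$$\sum_{x\in V}G(K\xi(x))\lesssim\Xi.\tag{15}$$

*The barrier configurations.* Consider the dyadic cubes in $V$, of side at most $\ell$, that are singletons or on whose hull $f$ and all the $\beta_r$ are affine. The maximal such cubes partition $V$. We call them *pieces*.

There are $\lesssim(n/s)^{D-1}$ pieces of each side $s$. For $s=\ell$, this follows from $|V|\lesssim\ell n^{D-1}$. For $s<\ell$, the parent of a piece either meets $\Gamma$, or one of the $J$ functions $f,\beta_r$ fails to be affine on its hull. Consider one of these functions, with mesh $\rho$. Its singular set over $V$ lies in $\lesssim(n/\rho)^{D-1}$ facets of diameter at most $C\rho$. If $s\le\rho$, each facet meets at most $C(\rho/s)^{D-1}$ parents. If $s>\rho$, the function is some $\beta_r$, and the parent lies within $Cs$ of $\Gamma$. This proves the count.

Over each piece take a trimmed minimizer with data $f\pm\beta$, and glue these to form $S^\pm$. Apply (P1) to the pieces that are not singletons; a singleton costs at most $b$. By (5), gluing across a pair $x,x+e_i$ costs at most $b(1+\xi(x))\le C(1+G(\xi(x)))$. The count of pieces and (15) give
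$$X(S^\pm;V)\lesssim\Xi.\tag{16}$$
Applying (P2) to the same pieces gives
$$-X(S';V)\lesssim\mathcal E\qquad\text{for every polynomially bounded }S'.\tag{17}$$
Each point of $\partial Q\cup\Gamma$ lies on the boundary of its piece. Hence $S^\pm=[f\pm\beta]$ over these two layers.

*Clamping.* Obtain $\tilde S$ from $S$ by replacing $S_x$ with $[u_S(x)]$ for $x\in\Gamma$. By (13), this costs $\lesssim\Xi$. Over $V$, put $\hat S=(\tilde S\cap S^+)\cup S^-$. By (14), $\hat S=[f]$ over $\partial Q$ and $\hat S=\tilde S$ over $\Gamma$. Two applications of (1), with all energies taken over $V$, give
$$H(\hat S)-H(\tilde S)\le X(S^+)+X(S^-)-X(\tilde S\cup S^+)-X(\tilde S\cap S^+\cap S^-).$$
By (16) and (17), the right side is $\lesssim\Xi$. Extending $\hat S$ by $\tilde S$ over $Q\setminus V$ proves (12).

#### Step 4. Two bounds for the soft problem

Define $Z$ and $F$ with the weights of Step 2 and the constant $\lambda$ of (12). Put $F^\circ=F-\lambda\nu_0|R|$.

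First, for $f$ and $m$ as in Step 3 with $|f|,|m|\le N^4$, we have
$$\mathbb E\tau(Q,f)-F^\circ(m)\lesssim I(f,m)+\mathcal E.\tag{18}$$
Indeed, $Z([m])$ is polynomially bounded. A nonempty level above $\max m+W$ either contains a cut edge, or is full and contributes at least $b/W$ to the penalty. So trimming shows that $Z([m])$ has a polynomially bounded minimizer. On $\Omega$, apply (12) to this minimizer. The complement of $\Omega$ contributes at most $1$ to the expectation, by the choice of $M$. This proves (18).

Second, there is an event $\Omega'\subset\Omega$ of probability at least $1-N^{-2}$ with the following property. For all $n$, all admissible $Q$ and all $N^3$-bounded $S$,
$$F^\circ(m(S,Q))-H(S;Q)\lesssim X_\ell(R)+\frac{\ell^\alpha}nH(S;Q).\tag{19}$$
To prove this, use Lemma 7(2) with $N^4$ in place of $N$, and take a union bound over $n$ and $Q$. Apply it to the profile (11), with $\theta=\ell^\alpha/n$. Testing $Z(\mathbf m)$ with $S$ gives
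$$Z(\mathbf m)-\lambda\nu_0|R|-H(S;Q)\lesssim X_\ell(R),$$
and in particular $Z(\mathbf m)\lesssim H(S;Q)$. Since $n\le C\ell^{2\alpha+D-1}$, the remaining term satisfies
$$\theta^{-1}j(\mathbf m)\le Cn\ell^{-\alpha-D}H(S;R)\le C\ell^{\alpha-1}H(S;R)\le CX_\ell(R).$$
This proves (19). It remains to deduce the three new bounds.

#### Step 5. The new bound (P2)

Work on $\Omega'$. Let $Q_0$ have side $n$, and suppose that $X(Q_0)<0$. Peel with width $w$ to obtain $Q$.

If $Q$ has side less than $4w$, then the old bound (P2) on its blocks gives $-X(Q)\lesssim\ell^{D-1+\alpha}\le\mathcal E$.

Otherwise $Q$ is admissible, $X_\ell(R)\lesssim\mathcal E$ and $H(S;Q)\le\nu_0n^D$. We know that $\nu_0|Q|\le\mathbb E\tau(Q,0)$ and $F(0)\le F(m(S,Q))$. Combine these facts with (18), for $f=0$ and $m=0$, and with (19). The result is $-X(Q)\lesssim\mathcal E$.

In both cases $-X(Q_0)\lesssim\mathcal E$, which is (P2) for $\alpha'$.

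#### Step 6. The new bound (P1)

Let $|p|\le1$. Let $Q$ and $\Lambda$ have corner $0$ and sides $n$ and $n^2$. Since $d\ge3$, Proposition 10 gives $\mathbb E\tau(\Lambda,p\cdot x)\le|\Lambda|(\sigma(p)+C/n)$. By Markov's inequality, as before, some environment in $\Omega'$ satisfies
$$\tau(\Lambda,p\cdot x)\le|\Lambda|(\sigma(p)+C/n).$$

Apply Lemma 8 in this environment. Its configuration is $N^3$-bounded over the translates involved, by Lemma 3(3). Using (5), we get
$$\langle H(S;Q+z)\rangle\le\sigma(p)|Q|+Cn^{D-1},\qquad\langle X_\ell(R+z)\rangle\lesssim|R|\,G(D|p|)+\mathcal E.$$
The vector $m$ of Lemma 8 satisfies $I(p\cdot x,m)\lesssim|R|\,G(CL|p|)+\mathcal E$. Average (19) over the translates and apply (18). This gives
$$\mathbb E\tau(Q,p\cdot x)-\nu_0|Q|\lesssim|Q|\,G(CL|p|)+\mathcal E.$$
The implicit factor in front of $G$ can be moved into its argument. So we have (P1) for $\alpha'$ in expectation.

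Now let $Q$ be any cube of side $n$ in $[-N,N]^D$, and let $f$ be affine with $|\nabla f|\le1$ and $|f|\le N$ on $Q$. Round the coordinates of $\nabla f$ towards zero to multiples of $1/n$. Round the value of $f$ at the corner of $Q$ to an integer. This changes $\tau(Q,f)$ by at most $Cn^{D-1}$, and it leaves only $N^C$ pairs $(Q,f)$.

By Lemma 6, with probability at least $1-N^{-2}$, all these variables exceed their means by at most $Cn^{D/2}\log N$. Since $D\ge2$, this is $\lesssim\mathcal E$. Thus (P1) holds for $\alpha'$.

#### Step 7. The new bound (P3)

Work on $\Omega'$, and let $Q_0$ have side $n$. If $Q_0$ is bad, the claim follows from (6). So assume that it is good, and put $X_*=X(Q_0)_++\mathcal E$.

Let $\Lambda\subset Q_0$ be a box or a difference of two boxes. The set $Q_0\setminus\Lambda$ has a dyadic partition with at most $C(n/r)^{D-1}$ cubes of each side $r$. Applying the new bound (P2) to these cubes gives
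$$X(\Lambda)\lesssim X_*.\tag{20}$$

Put $m_B=\lfloor\bar u_S(B)\rfloor$ for all blocks of $Q_0$. Say that two blocks *touch* if their hulls meet. Let $\eta_B$ be the maximum of $|m_B-m_{B'}|$ over the blocks $B'\subset Q_0$ that touch $B$. The maximizing pair are children of a common cube $B^*\subset Q_0$ of side $2\ell$. Hence $\eta_B\le1+2\operatorname{osc}(B^*)$, and the old bound (P3) gives
$$\ell^DG(\eta_B/W)\lesssim X_{2\ell}(B^*).$$

Let $Q\subset Q_0$ be any cube of side $n/2$ made of blocks, with collar $R$. For $\Lambda=R$ or $\Lambda=Q_0$, let $\Lambda^+$ be the union of the blocks of $Q_0$ that touch a block of $\Lambda$. The cubes $B^*$, for $B\subset\Lambda$, lie in $\Lambda^+$ and can be divided into $C$ families of disjoint cubes. For each family, the remaining blocks of $\Lambda^+$ have $X_\ell\ge0$. So $\sum_{B\subset\Lambda}X_{2\ell}(B^*)\le CX_\ell(\Lambda^+)$. By (20),
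$$\ell^D\sum_{B\subset R}G(\eta_B/W)\lesssim X_*,\qquad\ell^D\sum_{B\subset Q_0}G(\eta_B/W)\lesssim\frac n\ell X_*.\tag{21}$$
Let $\bar\eta$ be the mean of $\eta_B$ over $Q_0$. By Jensen's inequality and (21),
$$n^DG(\bar\eta/n)\le\frac Wn\,n^DG(\bar\eta/W)\lesssim X_*.\tag{22}$$

Give each vertex of the mesh-$\ell$ grid in $\bar Q_0$ the value $m_B$ of an adjacent block. Let $f$ be the piecewise affine interpolation. Then $|f-m_B|\le\eta_B$ on $\bar B$.

Put $k=2L^2$. Lemma 7(1) gives $m'$ with $|m'-m(S,Q)/k|\le1$ and $F(m')\le F(m(S,Q))$. By (21),
$$I(f/k,m')\le\ell^D\sum_{B\subset R}\big(G(2L/\ell)+G(\eta_B/W)\big)\lesssim X_*.$$
Inequality (18) is deterministic, so we may apply it to this fixed pair $(f/k,m')$. With (19) and (20), it gives $\mathbb E\tau(Q,f/k)-\nu_0|Q|\lesssim X_*$. By Lemma 13,
$$n^DG\Big(\frac{\Delta_Q(f)}{kn}\Big)\lesssim X_*.\tag{23}$$

Consider two children $Q'$ and $Q''=Q'+\frac n2e_1$ of $Q_0$, and put $q=n/(2\ell)$. Slice their union into $2q$ slabs of thickness $\ell$ normal to $e_1$, numbered from $0$. Let $\mu_i$ and $\bar\eta_i$ be the means of $m_B$ and $\eta_B$ in slab $i$. For $0\le i<q$, the cube $Q^i=Q'+i\ell e_1$ satisfies
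$$\big|\Delta_{Q^i}(f)-(\mu_{i+q}-\mu_i)\big|\le\bar\eta_i+2\bar\eta_{i+q-1}.$$
Averaging over $i$ gives
$$|\bar u_S(Q'')-\bar u_S(Q')|\le1+\max_i|\Delta_{Q^i}(f)|+C\bar\eta.$$
The same argument applies in every coordinate direction. With (22) and (23), we conclude that
$$n^DG\Big(\frac{\operatorname{osc}(Q_0)}{Ckn}\Big)\lesssim X_*.$$
In view of Step 5, this is (P3) for $\alpha'$ with a larger $\kappa$.

The total failure probability is at most $2N^{-2}\le1/N$. Proposition 14 is proved. ∎

### Proof of Theorem 2

Since $D\ge2$, we have $1/\alpha'\ge1/\alpha+2$. Starting from $\mathcal P(1)$, finitely many applications of Proposition 14 give $\mathcal P(\alpha)$ for some $\alpha<\delta$.

Use (P1) with $f=0$ and $N=2n$. On the exceptional event, use $\tau(Q,0)\le b|Q|$. For binary cubes we obtain
$$\mathbb E\tau(Q,0)\le\nu_0|Q|+Cn^{D-1+\delta}.$$
Lemma 11 now gives the estimate for $T(A,h)$.

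By the max-flow min-cut theorem, $\phi_n$ is the minimum of $H(S;Q)$ over $[1]\subset S\subset[n-1]$, where $Q=\{1,\dots,n\}^D$. So $\phi_n\le T(A,n/2)$, where $A$ is the middle horizontal section of $[\frac12,n+\frac12]^d$. This gives the upper bound on $\mathbb E\phi_n$.

For the lower bound, partition $Q$ into dyadic cubes, with at most $C(n/r)^{D-1}$ of each side $r$. Sum (P2) over them, again with $N=2n$. The exceptional event costs at most $Cn^{D-1}$ in expectation.

It remains to prove optimality. For the square in the statement, $T(A,n)\ge\tau(Q,0)$. Cover a large cube by translates of $Q$ with period $n-1$, so that neighbouring translates share their flat boundary columns. Use a minimizer in each translate, and count each shared column only once. This gives
$$\nu_0(n-1)^D\le\mathbb E\tau(Q,0)-\big(n^D-(n-1)^D\big)\mathbb Et_e.$$
Therefore
$$\mathbb E\tau(Q,0)-\nu_0n^D\ge(\mathbb Et_e-\nu_0)\big(n^D-(n-1)^D\big).$$

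Finally, suppose that $t_e$ is not constant, and fix a large cube $Q'$. With positive probability, raising all interior columns of the flat configuration by one strictly lowers its energy, since the possible gain is of order $|Q'|$ and the cost is of order $|\partial Q'|$. Hence $\nu_0\le\mathbb E\tau(Q',0)/|Q'|<\mathbb Et_e$, which completes the proof. ∎
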